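\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\git}{/\!\!/}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\mH}{H}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\IC}{IC}
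\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title[Intersection cohomology of GIT quotients]
{Abelianisation for the intersection cohomology of GIT quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the intersection cohomology of quotients in geometric invariant theory.
Let a reductive group $G$ act on a possibly singular variety $X$, with at least one stable point.
We prove that the intersection cohomology of $X\git G$ is, up to a shift, the anti-invariant part of the intersection cohomology of the quotient by a maximal torus.
This extends the theorem of Ellingsrud--Str\o mme, Brion and Martin to actions with strictly semistable points.
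For a linear action, we deduce a formula for the intersection Betti numbers in terms of the weights and the Weyl group, without any self-duality assumption.
We work out the formula for the moduli spaces of plane curves of all degrees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation and results}
All varieties in this paper are complex, and cohomology has rational coefficients.
Let $G$ be a reductive group acting on an irreducible affine variety $X$, and let $\theta$ be a character of $G$.
We are interested in the topology of the geometric invariant theory (GIT) quotient
\[
X\git_\theta G \coloneqq \Proj \bigoplus_{n\geq 0}
\{f\in \bC[X] : f(gx)=\theta(g)^n f(x)\}.
\]
For $\theta=0$ this is the affine quotient $X\git G$.
Quotients of polarised projective varieties are also of this form: one passes to the affine cone and replaces $G$ by $G\times\bC^*$.

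When $X$ is smooth and every semistable point is stable, the quotient is an orbifold, and its cohomology is accessible by equivariant methods \cite{kir84}.
In many moduli problems, such as that of hypersurfaces, there are strictly semistable points, and the natural invariant is the intersection cohomology $\IH^*(X\git_\theta G)$.
Kirwan \cite{kir86} gave a procedure for computing it by successive blow-ups.
The procedure requires a classification of the strictly semistable closed orbits and of their stabilisers, which has to be made separately in each example \cite{kir89, kl89, cghl23}.
Formulas that avoid this classification have come from Donaldson--Thomas theory \cite{mr19, hen24, bdikp25}, but they rely on the weights being symmetric under a change of sign.
This leaves the following question.

\begin{prob}\label{prob:main}
Let $V$ be a representation of $G$ with a stable point, not necessarily self-dual.
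Express the intersection Betti numbers of $V\git_\theta G$ in terms of the weights of $V$ and the Weyl group of $G$.
\end{prob}

We solve this problem by comparing quotients by $G$ with quotients by a maximal torus $T\subset G$.
Let $N$ be the normaliser of $T$, and put $W=N/T$.
Let $\nu$ be the number of positive roots and $\Delta$ their product.
Define $\sgn\colon W\to\{\pm1\}$ by $w\Delta=\sgn(w)\Delta$, and write $(-)^{\sgn}$ for the corresponding isotypic component.
Stable points are always required to have finite stabilisers.
Our first result holds without any smoothness assumption.

\begin{thm}\label{thm:abel}
Suppose that $X$ has a $\theta$-stable point for $G$.
Then, for every $k$, there is an isomorphism of mixed Hodge structures
\[
\IH^k(X\git_\theta G)(-\nu)\cong \IH^{k+2\nu}(X\git_\theta T)^{\sgn}.
\]
If $X$ has a $\theta$-stable point for $T$ but none for $G$, then $\IH^*(X\git_\theta T)^{\sgn}=0$.
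\end{thm}

Now let $X=V$ be a representation. Let $\Xi$ be its set of weights, and let $m_\chi$ be the multiplicity of $\chi\in\Xi$.
For $A\subset\Xi$, let $\langle A\rangle$ be the real span of $A$, and put
\[
m(A)=\sum_{\chi\in A}m_\chi, \qquad \delta(A)=m(A)-\dim\langle A\rangle .
\]
We call $A$ \textit{balanced} if $\theta|_T$ is a linear combination of the elements of $A$ in which every coefficient is strictly positive.
For $w\in W$, let $\mcB^w$ be the set of $w$-stable balanced subsets.
For $A\in\mcB^w$, put
\begin{equation}\label{eq:c}
c_{w,A}(q)=\frac{\prod_{O}\,(q^{m(O)}-1)}{\det(q-w\mid\langle A\rangle)},
\end{equation}
where $O$ runs over the orbits of $w$ in $A$.
Assuming that $\Xi$ is balanced, define polynomials $g_{w,A}(q)$ by $g_{w,\Xi}=1$ and
\begin{equation}\label{eq:g}
g_{w,A}=-\tau_{<(\delta(\Xi)-\delta(A))/2}
\Bigg(\sum_{A'\in\mcB^w,\ A'\supsetneq A}\frac{c_{w,A'}}{c_{w,A}}\,g_{w,A'}\Bigg).
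\end{equation}
Here $\tau_{<s}$ keeps the terms of degree less than $s$ in a power series in $q$.

\begin{thm}\label{thm:formula}
Suppose that $V$ has a $\theta$-stable point for $G$.
Then $\IH^*(V\git_\theta G)$ vanishes in odd degrees, and
\begin{equation}\label{eq:formula}
\sum_k \dim\IH^{2k}(V\git_\theta G)\,q^{\dim V-\dim G-k}
=\frac{1}{q^{\nu}|W|}\sum_{w\in W}\sgn(w)\sum_{A\in\mcB^w}c_{w,A}\,g_{w,A}.
\end{equation}
For $\theta=0$, this becomes
\begin{equation}\label{eq:formula0}
\sum_k \dim\IH^{2k}(V\git G)\,q^{k}
=\frac{1}{q^{\nu}|W|}\sum_{w\in W}\sgn(w)\,g_{w,\emptyset}(q).
\end{equation}
\end{thm}

The theorem applies, for instance, to the GIT moduli spaces of hypersurfaces of any degree $d\geq3$ in any projective space.
For plane curves we solve the recursion \eqref{eq:g} in Theorem \ref{thm:SL3}.
We also obtain a version of Theorem \ref{thm:abel} for vanishing cycles (Corollary \ref{cor:van}), and a numerical criterion for the existence of stable points (Corollary \ref{cor:stable}).

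\subsection{Anti-invariant sheaves and strategy of the proofs}
Write $X_G\subset X_T$ for the semistable loci of the two groups.
The two quotients are related by an open immersion and an affine morphism:
\[
X\git_\theta T\ \hookleftarrow\ X_G\git T\ \longrightarrow\ X\git_\theta G.
\]
Neither map is proper in general, but we show that on anti-invariant parts they behave as if they were.
The argument has three steps.
\begin{enumerate}
\item For a $G$-unstable point $x$, the variety $\{Tg\in T\backslash G: gx\in X_T\}$ has no anti-invariant cohomology with compact supports (Proposition \ref{prop:fibre}).
This follows from the uniqueness of the optimal destabilising parabolic subgroup.
\item Therefore the open immersion does not affect anti-invariant cohomology.
The same statement for a relative compactification shows that the two direct images along the affine morphism have the same anti-invariant part (Proposition \ref{prop:adm}).
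\item By Artin vanishing, this common direct image of the intersection complex is perverse and satisfies the strict support conditions.
Hence it is the intersection complex of $X\git_\theta G$ (Theorem \ref{thm:sheaf}).
\end{enumerate}
When $X=V$ is a representation, $V\git_\theta T$ is a toric variety.
Computing the character of $W$ on its intersection cohomology then gives Theorem \ref{thm:formula}.

\begin{rmk}
We comment on the scope of the results.
\begin{enumerate}
\item The group $G$ may be disconnected.
By \cite{lr79}, every affine quotient $V\git G$ is isomorphic to $V^H\git(N_G(H)/H)$, where $H$ is the principal isotropy group, and the latter action has stable points.
So \eqref{eq:formula0} covers all affine quotients of representations, although one has to know $H$ if $V$ has no stable point.
\item For a general $X$, Theorem \ref{thm:abel} reduces the computation to a torus quotient with its $W$-action.
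We carry out this last computation only in the linear case.
\end{enumerate}
\end{rmk}

\subsection{Relation to previous work}
Besides Kirwan's procedure, the results closest to ours are the following.
\begin{itemize}
\item For orbifold quotients of smooth projective varieties, Theorem \ref{thm:abel} is the abelianisation theorem of Ellingsrud--Str\o mme \cite{es89}, Brion \cite{bri91} and Martin \cite{mar00}.
Our Proposition \ref{prop:rho} is a form, at the level of sheaves, of the comparison of equivariant cohomology in \cite{es89, bri91}.
For a motivic counterpart for quivers, see \cite{rsw12}.
\item For weakly balanced actions on smooth projective varieties, Kiem \cite{kie04} realised intersection cohomology as a subspace of equivariant cohomology.
\item Under symmetry assumptions, cohomological integrality theorems give formulas for intersection Betti numbers.
See \cite{mr19} for quivers, and \cite{hen24, bdikp25} for general reductive groups.
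\item For $G=T$, the recursion \eqref{eq:g} is a form of Stanley's recursion for toric varieties \cite{sta87, fie91, dl91}.
For $w\neq1$, it is of the type studied in equivariant Kazhdan--Lusztig--Stanley theory \cite{pro21}.
\end{itemize}
To our knowledge, neither main theorem was known for general actions with strictly semistable points.

An essential input is Kinjo's work on good moduli space morphisms \cite{kin24}, which shows that they satisfy base change and the decomposition theorem; see also the earlier paper of Woolf \cite{woo03}.
The use of Artin vanishing in step (3) follows the standard proof that the Fourier transform preserves perversity \cite{kl85}.

\subsection{Plan of the paper}
Section \ref{sec:pre} recalls what we need about instability and equivariant sheaves.
Theorem \ref{thm:abel} is proved in Section \ref{sec:abel}, and Theorem \ref{thm:formula} in Section \ref{sec:linear}.
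Section \ref{sec:plane} treats $\SL_3$ and plane curves.
Appendix \ref{sec:KN} contains the proof of a lemma on direct images to good quotients.

\section{Preliminaries}\label{sec:pre}
\subsection{Semistability and optimal cocharacters}
A point of $X_G$ is \textit{stable} if its orbit is closed in $X_G$ and its stabiliser is finite.
Stable points form an open set.
Semistability and stability can be tested after a closed equivariant embedding of $X$ into a representation $V$.

For a rational cocharacter $\lambda$ of $G$, let $V^{\lambda\geq0}$ be the sum of the non-negative weight spaces of $\lambda$, and let $\pr_\lambda\colon V^{\lambda\geq0}\to V^\lambda$ be the projection to the fixed subspace.
By the Hilbert--Mumford criterion \cite{kin94}, a vector $v$ is semistable (resp.\ stable) if and only if $\langle\theta,\lambda\rangle\geq0$ (resp.\ $>0$) for every $\lambda\neq0$ with $v\in V^{\lambda\geq0}$.
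This makes sense for rational $\theta$.
In particular, $v$ is $G$-semistable if and only if $gv$ is $T$-semistable for all $g\in G$, and $G$-stable points are $T$-stable.

Assume that $G$ is connected.
Fix a $W$-invariant rational inner product on the rational cocharacters of $T$.
It defines a conjugation invariant norm on the rational cocharacters of $G$.
Write $P_\lambda$ for the parabolic subgroup of $\lambda$, which preserves $V^{\lambda\geq0}$, and $L_\lambda$ for the centraliser of $\lambda$.
If $\beta$ is a rational cocharacter of $T$, then $\theta_\beta\coloneqq\theta+(\beta,-)$ is a rational character of $L_\beta$.

\begin{defin}
A rational cocharacter of $G$ is \textit{$G$-optimal} for $v\in V$ if it minimises
$\langle\theta,\lambda\rangle+\frac12|\lambda|^2$ among all $\lambda$ with $v\in V^{\lambda\geq0}$.
\end{defin}

An optimal $\lambda$ satisfies $\langle\theta,\lambda\rangle=-|\lambda|^2$, and it is zero exactly when $v$ is semistable.

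\begin{thm}[\cite{kem78, kir84, nes84}; see \cite{hos14} for this setting]\label{thm:kempf}
Let $v\in V$.
\begin{enumerate}
\item There is a $G$-optimal cocharacter for $v$.
Any two are conjugate and have the same parabolic subgroup.
\item A rational cocharacter $\beta$ of $T$ is $G$-optimal for $v$ if and only if $v\in V^{\beta\geq0}$ and $\pr_\beta(v)$ is $\theta_\beta$-semistable for $L_\beta$.
\end{enumerate}
\end{thm}

The theorem also applies to the group $T$, for which the optimal cocharacter is unique.

\subsection{Sheaves on good quotients}
A complex on a quotient stack $[X/H]$ means an object of the bounded below equivariant derived category of sheaves in the analytic topology \cite{bl94}.
All functors are derived.
Intersection complexes are normalised to be perverse, so that $\IC_{[X/H]}$ restricts to $\bQ[\dim X-\dim H]$ on the smooth locus.

In this subsection $H$ is a reductive group, $X$ is an $H$-variety with a good quotient $Y$, and $p\colon[X/H]\to Y$ is the quotient map.

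\begin{lem}\label{lem:orbit}
Let $M$ be a complex on $[X/H]$, and let $y\in Y$.
If $M$ vanishes on the closed orbit over $y$, then $(p_*M)_y=0$.
\end{lem}

For constructible complexes, base change results of this kind are due to Kinjo \cite{kin24}.
Appendix \ref{sec:KN} gives a proof which does not use constructibility.

\begin{cor}\label{cor:restrict}
Let $i\colon X'\hookrightarrow X$ be a closed $H$-stable subvariety, with image $Y'\subset Y$.
Then the map $p_*M\to p_*i_*i^*M$ identifies its target with $(p_*M)|_{Y'}$.
\end{cor}
\begin{proof}
The target is supported on $Y'$.
The closed orbit over a point of $Y'$ lies in $X'$, so Lemma \ref{lem:orbit} applies at that point to the cone of $M\to i_*i^*M$.
\end{proof}

\begin{thm}[\cite{kin24}]\label{thm:kinjo}
The complex $p_*\IC_{[X/H]}$ is a direct sum of shifts of simple perverse sheaves.
\end{thm}

We need Theorem \ref{thm:kinjo} only when $H$ is a torus.
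We will also use Artin vanishing \cite[Section 4.1]{bbd82}: for an affine morphism $\pi$, the functor $\pi_*$ is right exact and $\pi_!$ is left exact for the perverse t-structure.

\subsection{The homogeneous space $T\backslash G$}
The Weyl group acts freely on $T\backslash G$ by left multiplication.

\begin{lem}\label{lem:GT}
Let $G$ be connected.
Then $\mH^*_c(T\backslash G)^{\sgn}=\mH_c^{2\nu}(T\backslash G)$, and this space is one-dimensional.
For every Borel subgroup $B\supset T$ and every $g\in G$, it restricts isomorphically onto $\mH^{2\nu}_c(T\backslash Bg)$.
\end{lem}
\begin{proof}
By Borel's theorem, $\mH^*(T\backslash G)$ is the coinvariant algebra of $W$.
Its anti-invariant part is $\mH^{2\nu}(T\backslash G)$, which is spanned by $\Delta$.
Since $T\backslash G$ has complex dimension $2\nu$, the first claim follows by Poincar\'e duality.
The map $T\backslash G\to B\backslash G$ is an $\bA^\nu$-bundle over a connected projective variety, with fibres $T\backslash Bg$.
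Its Leray spectral sequence gives the second claim.
\end{proof}

\section{Abelianisation}\label{sec:abel}
We assume that $G$ is connected until Subsection \ref{subsec:proof}.

\subsection{Fibrewise vanishing}
Let $V$ be a representation of $G$, and let $\theta$ be a rational character.
For $v\in V$, consider the $W$-stable open set
\[
U_G(v)\coloneqq\{Tg\in T\backslash G : gv \text{ is $\theta$-semistable for } T\}.
\]

\begin{prop}\label{prop:fibre}
We have
\[
\dim \mH^*_c(U_G(v))^{\sgn}=\begin{cases}
1 & (v \text{ is $G$-semistable}),\\
0 & (\text{otherwise}).
\end{cases}
\]
\end{prop}
\begin{proof}
If $v$ is $G$-semistable, then $U_G(v)=T\backslash G$, and we use Lemma \ref{lem:GT}.
So let $v$ be $G$-unstable.
We argue by induction on $\dim V$, for all $G$ and $\theta$ at once.
We may assume that $V$ contains a $T$-semistable vector, since otherwise $U_G(v)$ is empty.
Put $C=(T\backslash G)\setminus U_G(v)$.
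We have to show that the restriction map
\begin{equation}\label{eq:res}
\mH^*_c(T\backslash G)^{\sgn}\to\mH^*_c(C)^{\sgn}
\end{equation}
is an isomorphism.

Choose $g\in G$ and a cocharacter $\lambda$ of $T$ with $gv\in V^{\lambda\geq0}$ and $\langle\theta,\lambda\rangle<0$.
If $B$ is a Borel subgroup with $T\subset B\subset P_\lambda$, then $Bgv\subset V^{\lambda\geq0}$, so $T\backslash Bg\subset C$.
By Lemma \ref{lem:GT}, the map \eqref{eq:res} is injective.
It remains to prove that its target is one-dimensional.

For a rational cocharacter $\beta\neq0$ of $T$, put
\[
C_\beta=\{Tg : \beta\text{ is $T$-optimal for } gv\}.
\]
These sets partition $C$.
Only finitely many are non-empty, because the $T$-optimal cocharacter of a vector depends only on which of its weight components vanish.
If $Tg$ lies in the closure of $C_\beta$, then $gv\in V^{\beta\geq0}$.
Hence the $T$-optimal cocharacter of $gv$ is either $\beta$ or has strictly larger norm.
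Thus the norm of $\beta$ defines a filtration of $C$ by closed $W$-stable subsets, whose successive differences are topological disjoint unions of sets $C_\beta$.
The group $W$ permutes the $C_\beta$, and the stabiliser of $\beta$ is the Weyl group $W_\beta$ of $L_\beta$.
By Frobenius reciprocity, it suffices to show that
\begin{equation}\label{eq:count}
\sum_{\beta\neq0\text{ dominant}}\dim\mH^*_c(C_\beta)^{\sgn}=1,
\end{equation}
where the isotypic components are now taken for $W_\beta$.

Fix $\beta$ with $C_\beta\neq\emptyset$.
We have $\langle\theta,\beta\rangle<0$ and $V$ has a $T$-semistable vector, so $V^\beta\neq V$.
Consider the $W_\beta$-invariant map $C_\beta\to P_\beta\backslash G$.
Its fibre over $P_\beta g$ is empty unless $gv\in V^{\beta\geq0}$.
In that case, write an element of $P_\beta$ as $lu$, with $l\in L_\beta$ and $u$ in the unipotent radical $R_u(P_\beta)$.
Then $\pr_\beta(lugv)=l\pr_\beta(gv)$.
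By Theorem \ref{thm:kempf}(2) for $T$, the fibre is therefore
\[
U_{L_\beta}(\pr_\beta(gv))\times R_u(P_\beta).
\]
Here the first factor is formed using $V^\beta$ and $\theta_\beta$, and $W_\beta$ acts only on this factor.
By induction and Theorem \ref{thm:kempf}(2) for $G$, the anti-invariant compactly supported cohomology of the fibre has dimension one if $g^{-1}\beta g$ is $G$-optimal for $v$, and vanishes otherwise.

By Theorem \ref{thm:kempf}(1), there is exactly one pair $(\beta,P_\beta g)$, with $\beta$ dominant, such that $g^{-1}\beta g$ is $G$-optimal for $v$.
For this pair, $\beta\neq0$ and $Tg\in C_\beta$.
The Leray spectral sequence now gives \eqref{eq:count}.
\end{proof}

\subsection{Admissible complexes}
We return to an affine $G$-variety $X$ and a character $\theta$.
Put
\[
\oZ=X_T\git N=(X\git_\theta T)/W,\qquad Z=X_G\git N,\qquad Y=X\git_\theta G.
\]
The set $X_G$ is a union of affine open sets $X_f=\{f\neq0\}$, where $f$ runs over the $G$-semi-invariants whose weight is a positive multiple of $\theta$.
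Hence $Z$ is open in $\oZ$, its preimage in $X_T$ is $X_G$, and the natural map $\pi\colon Z\to Y$ is affine.
We have a commutative diagram
\[
\begin{tikzcd}
{[X/G]} & {[X_T/N]} \ar[l,"\rho"'] \ar[r,"r"] & \oZ \\
{[X_G/G]} \ar[u,hook,"j"] \ar[rrd,"p"'] & {[X_G/N]} \ar[l] \ar[u,hook] \ar[r] & Z \ar[u,hook,"u"'] \ar[d,"\pi"]\\
& & Y.
\end{tikzcd}
\]
The character $\sgn$ of $N$ defines a rank one local system $\varepsilon$ on $[X_T/N]$.

\begin{prop}\label{prop:rho}
For bounded complexes $M$ on $[X/G]$, there is a natural isomorphism
\[
\rho_*(\rho^*M\otimes\varepsilon)[2\nu]\cong j_*j^*M.
\]
\end{prop}
\begin{proof}
The map $\rho$ is representable and smooth of relative dimension $2\nu$, and its fibre over $x$ is $W\backslash U_G(x)$.
So the stalk of $\rho_!\varepsilon$ at $x$ is $\mH^*_c(U_G(x))^{\sgn}$, which vanishes for $x\notin X_G$ by Proposition \ref{prop:fibre}.
Over $X_G$, the map $\rho$ is a base change of $BN\to BG$.
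By Lemma \ref{lem:GT} and the connectedness of $G$, we conclude that $\rho_!\varepsilon\cong j_!\bQ[-2\nu]$.
Since $\rho^!=\rho^*[4\nu]$ and $\varepsilon$ is self-dual,
\[
\rho_*(\rho^*M\otimes\varepsilon)[2\nu]
\cong\sHom(\rho_!\varepsilon,M)[-2\nu]
\cong\sHom(j_!\bQ,M)\cong j_*j^*M. \qedhere
\]
\end{proof}

\begin{defin}
For a bounded complex $M$ on $[X/G]$, put
\[
\Ab(M)\coloneqq r_*(\rho^*M\otimes\varepsilon)[2\nu].
\]
A complex on $\oZ$ is \textit{admissible} if it is a direct summand of some $\Ab(M)$.
\end{defin}

Smooth base change along $\rho$, and Lemma \ref{lem:orbit} for the group $N$, give respectively
\begin{equation}\label{eq:ext}
\Ab(j_*j^*M)\cong u_*u^*\Ab(M),\qquad \Ab(j_!j^*M)\cong u_!u^*\Ab(M).
\end{equation}
Proposition \ref{prop:rho} gives a natural isomorphism
\begin{equation}\label{eq:push}
\pi_*u^*\Ab(M)\cong p_*j^*M.
\end{equation}

\begin{prop}\label{prop:adm}
Let $F$ be an admissible complex.
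\begin{enumerate}
\item The restriction map $\mH^*(\oZ,F)\to\mH^*(Z,u^*F)$ is an isomorphism.
\item The natural map $\pi_!u^*F\to\pi_*u^*F$ is an isomorphism.
\item Let $X'\subset X_G$ be closed and $G$-stable, with images $Z'\subset Z$ and $Y'\subset Y$.
Then the restriction map $(\pi_*u^*F)|_{Y'}\to\pi_*(F|_{Z'})$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
All three maps are natural in $F$, so we may take $F=\Ab(M)$.
Let $b\colon\oZ\to\Spec\bC[X]^G$ be the natural map.
The composition $b\circ r$ factors through $\rho$.
By Proposition \ref{prop:rho}, the functor $b_*\Ab$ therefore inverts every morphism that is an isomorphism over $X_G$.
Applying this to $j_!j^*M\to M\to j_*j^*M$ and using \eqref{eq:ext}, we get isomorphisms
\begin{equation}\label{eq:clean}
b_*u_!u^*F\xrightarrow{\ \sim\ }b_*F\xrightarrow{\ \sim\ }b_*u_*u^*F.
\end{equation}
The second of these proves (1).

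Claims (2) and (3) are local on $Y$.
Replacing $X$ by $X_f$, we may assume that $\theta=0$.
Then $X_G=X_T=X$ and $Z=\oZ$.

For (2), we compactify $\pi$.
Let $R=\bC[X]$, and choose a finite-dimensional $G$-stable subspace $E$ generating $R$.
Let $\widetilde R\subset R[t]$ be the subalgebra generated by $R^G$, $t$ and $tE$, graded by the degree in $t$.
Then $\widetilde X=\Spec\widetilde R$ carries an action of $G\times\bC^*$, and we take the weight of $t$ as the stability character.
Since $\widetilde R^G=R^G[t]$, the semistable locus for $G\times\bC^*$ is $\{t\neq0\}\cong X\times\bC^*$.
So passing from $X$ to $\widetilde X$ does not change $[X_G/G]$ or $\pi\colon Z\to Y$, and we may extend $M$ by zero.
The map $b$ becomes the projective morphism
\[
\Proj\widetilde R^N\to\Spec R^G=Y.
\]
Thus the composition \eqref{eq:clean} for $\widetilde X$ is the map in (2).

For (3), let $i\colon X'\hookrightarrow X$ be the inclusion.
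By Corollary \ref{cor:restrict} for $N$, the map $\Ab(M)\to\Ab(i_*i^*M)$ is the restriction map $F\to F|_{Z'}$.
By \eqref{eq:push}, its direct image under $\pi$ is $p_*M\to p_*i_*i^*M$.
The claim follows from Corollary \ref{cor:restrict} for $G$.
\end{proof}

\subsection{The anti-invariant intersection complex}
Assume now that $X$ is irreducible and has a $\theta$-stable point for $T$.
Such points are then dense in $X$.
Let $a\colon X\git_\theta T\to\oZ$ be the quotient by $W$, and put
\[
\mcE\coloneqq(a_*\IC_{X\git_\theta T})^{\sgn}.
\]
As $a$ is finite and surjective, $\mcE$ is a self-dual perverse sheaf, and it is the intermediate extension of its restriction to any dense open subset.

\begin{lem}\label{lem:summand}
The sheaf $\mcE$ is a direct summand of $\Ab(\IC_{[X/G]})$.
In particular, it is admissible.
\end{lem}
\begin{proof}
Let $P$ be the direct image of $\IC_{[X_T/T]}$ on $X\git_\theta T$.
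Since $\rho^*\IC_{[X/G]}[2\nu]=\IC_{[X_T/N]}$, we have $\Ab(\IC_{[X/G]})=(a_*P)^{\sgn}$.
Over the image of the smooth $T$-stable points, both $P$ and $\IC_{X\git_\theta T}$ are canonically the shifted constant sheaf.
By Theorem \ref{thm:kinjo}, there are morphisms
\[
\IC_{X\git_\theta T}\to P\to\IC_{X\git_\theta T}
\]
which restrict to the identity on this open set.
Apply $a_*$, and compose with the inclusions of, and the projections to, the anti-invariant parts.
We obtain morphisms $\mcE\to(a_*P)^{\sgn}\to\mcE$ whose composition is generically the identity.
Since $\mcE$ is an intermediate extension, the composition is the identity.
\end{proof}

\begin{thm}\label{thm:sheaf}
Put $\mcK=\pi_*u^*\mcE$. Then
\[
\mcK\cong\begin{cases}
\IC_Y & (X\text{ has a $\theta$-stable point for }G),\\
0 & (\text{otherwise}).
\end{cases}
\]
\end{thm}
\begin{proof}
We may assume that $X_G\neq\emptyset$.
By Lemma \ref{lem:summand} and Proposition \ref{prop:adm}(2), we have $\mcK\cong\pi_!u^*\mcE$.
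Hence $\mcK$ is self-dual, and it is perverse by Artin vanishing.

Let $X'\subsetneq X_G$ be closed and $G$-stable, with images $Z'$ and $Y'$.
A $T$-stable point outside $X'$ has a closed $N$-orbit, so its image is not in $Z'$.
Thus $Z'\neq Z$, and $\mcE|_{Z'}$ lies in perverse degrees $\leq-1$.
By Proposition \ref{prop:adm}(3) and Artin vanishing,
\begin{equation}\label{eq:support}
\mcK|_{Y'}\in{}^pD^{\leq-1}(Y').
\end{equation}
This applies in particular to the preimage of any proper closed subset of $Y$.
So $\mcK$ has no non-zero quotient with proper support.
By self-duality, it has no such subobject either.
Hence $\mcK$ is the intermediate extension of its restriction to any dense open subset, and it remains to determine this restriction.

Suppose that there are $G$-stable points.
Choose a smooth dense open subset $Y^\circ\subset Y$ whose preimage $X^\circ\subset X_G$ is smooth and consists of $G$-stable points.
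These points are $T$-stable, so $\mcE=\Ab(\IC_{[X/G]})$ over $Y^\circ$.
By \eqref{eq:push} and the finiteness of the stabilisers,
\[
\mcK|_{Y^\circ}\cong p_*\bQ_{[X^\circ/G]}[\dim Y]\cong\bQ_{Y^\circ}[\dim Y].
\]
Therefore $\mcK\cong\IC_Y$.

Suppose that there are no $G$-stable points.
Let $X'$ be the closure in $X_G$ of the union of the closed orbits, so that $Y'=Y$.
If $X'\neq X_G$, then \eqref{eq:support} forces the perverse sheaf $\mcK$ to vanish.
If $X'=X_G$, then some orbit of maximal dimension is closed.
Hence, over a dense open subset of $Y$, the variety $X_G$ is smooth and each fibre is a single orbit, with stabiliser of some dimension $h>0$.
Over this subset, $\mcK$ is a summand of $p_*\bQ[\dim Y-h]$, by Lemma \ref{lem:summand} and \eqref{eq:push}.
This complex has no cohomology sheaf in degree $-\dim Y$.
So $\mcK$ vanishes generically, and hence everywhere.
\end{proof}

\subsection{Cohomology of the quotient}\label{subsec:proof}
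\begin{proof}[Proof of Theorem \ref{thm:abel}]
First let $G$ be connected.
By Lemma \ref{lem:summand} and Proposition \ref{prop:adm}(1), restriction gives an isomorphism
\begin{equation}\label{eq:global}
\mH^*(X\git_\theta T,\IC)^{\sgn}=\mH^*(\oZ,\mcE)\xrightarrow{\ \sim\ }\mH^*(Z,u^*\mcE)=\mH^*(Y,\mcK).
\end{equation}
If there are $G$-stable points, then $\dim X\git_\theta T=\dim Y+2\nu$.
So Theorem \ref{thm:sheaf} proves both assertions at the level of vector spaces.

The complex $\mcK$ lifts to mixed Hodge modules \cite{sai90}, and \eqref{eq:global} respects mixed Hodge structures.
In the stable case, the class $\Delta\in\mH^{2\nu}(BT)$ pulls back to an anti-invariant class of type $(\nu,\nu)$ on $X^\circ/T$, which is non-zero on each fibre over $Y^\circ$.
It defines an isomorphism $\bQ_{Y^\circ}(-\nu)[\dim Y]\cong\mcK|_{Y^\circ}$, and this extends uniquely to an isomorphism of Hodge modules
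\begin{equation}\label{eq:canonical}
\IC_Y(-\nu)\cong\mcK.
\end{equation}
This finishes the connected case.

In general, apply the above to the identity component $G^\circ$, which has the same stable and semistable points as $G$.
The full group $W$ acts on both sides of \eqref{eq:canonical}.
As this isomorphism is determined by $\Delta$, it becomes $W$-equivariant when the left side is twisted by $\sgn$.
We now take $\sgn$-isotypic components, and use
$\IH^*(X\git_\theta G^\circ)^W=\IH^*(X\git_\theta G)$.
\end{proof}

For a regular function $f$, let $\phi_f$ be the vanishing cycle functor, given by
$\phi_fF=(\Gamma_{\{\operatorname{Re}f\geq0\}}F)|_{f^{-1}(0)}$.

\begin{cor}\label{cor:van}
Suppose that $G$ is connected and that $X$ has a $\theta$-stable point for $G$.
For every $f\in\bC[X]^G$, we have
\[
\mH^*(X\git_\theta G,\phi_f\IC)\cong\mH^*(X\git_\theta T,\phi_f\IC)^{\sgn}.
\]
\end{cor}
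\begin{proof}
The functor $\Gamma_{\{\operatorname{Re}f\geq0\}}$ commutes with direct images and smooth pullbacks, so it preserves admissibility.
So does restriction to $f^{-1}(0)$, by Corollary \ref{cor:restrict}.
Proposition \ref{prop:adm}(3), applied to $\Gamma_{\{\operatorname{Re}f\geq0\}}\mcE$, gives $\phi_f\mcK\cong\pi_*u^*\phi_f\mcE$.
We conclude by applying Proposition \ref{prop:adm}(1) to $\phi_f\mcE=(a_*\phi_f\IC)^{\sgn}$.
\end{proof}

\section{Linear actions}\label{sec:linear}
Let $G$ be any reductive group, and let $V=\bigoplus_{\chi\in\Xi}V_\chi$ be a representation with a $\theta$-stable point for $T$.
Equivalently, $\Xi$ is balanced and spans the character space of $T$.
Put $Q=V\git_\theta T$ and $\mcI=\IC_Q[-\dim Q]$, noting that $\dim Q=\delta(\Xi)$.
In this section we compute the character of $W$ on $\IH^*(Q)=\mH^*(Q,\mcI)$.

\subsection{Stratification of the torus quotient}
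The \textit{support} of a vector $v$ is the set of $\chi$ with $v_\chi\neq0$.
A vector is $T$-semistable if and only if its support contains a balanced subset.
The closed orbit in the closure of its orbit in the semistable locus is then obtained by keeping only the components in the largest such subset.
Hence
\[
Q=\coprod_{A\text{ balanced}}Q_A,\qquad
Q_A=\Big(\prod_{\chi\in A}(V_\chi\setminus\{0\})\Big)\Big/T,
\]
and $Q_A$ is smooth of dimension $\delta(A)$.

The strata are the orbits of the connected group $\Gamma=\prod_\chi\GL(V_\chi)$.
If $v$ has balanced support, the stabiliser of its image in $Q$ is the product of the image of $T$ and the stabiliser of $v$, so it is connected.
Therefore the cohomology sheaves of $\mcI$ are constant on each $Q_A$.

Choose bases $e_{\chi,1},\dots,e_{\chi,m_\chi}$ of the weight spaces.
A lift of $w\in W$ to $N$ acts on $V$ by the permutation $e_{\chi,i}\mapsto e_{w\chi,i}$, up to an element of $\Gamma$.
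Since $\Gamma$ acts trivially on $\IH^*(Q)$ and $\IH^*_c(Q)$, we may and do let $w$ act by this permutation.
For $A\in\mcB^w$, it fixes the image $x_A\in Q_A$ of $\sum_{\chi\in A}e_{\chi,1}$.

We use two standard facts.
\begin{itemize}
\item If the multiplicative monoid $\bA^1$ acts on a variety $U$, then a $\bC^*$-equivariant constructible complex has the same cohomology on $U$ as on $0\cdot U$; see \cite{spr84}.
\item The cohomology of a fibre of a proper toric map, with coefficients in the intersection complex of the source, is pure of Hodge--Tate type \cite{dcmm18}.
\end{itemize}
The variety $Q$ is toric for the diagonal torus of $\Gamma$ modulo $T$.
Apply the second fact to the identity of $Q$, and to the projective map from $Q$ to the cone $V\git T$.
Together with the first fact, it shows that the stalks of $\mcI$ and the groups $\IH^*(Q)$ vanish in odd degrees, and are of type $(k,k)$ in degree $2k$.
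By duality, the same holds for $\IH^*_c(Q)$.

\subsection{Local traces}
For a graded mixed Hodge structure $H^*$ with an action of $w$, put
\[
e_w(H^*)=\sum_{i,k}(-1)^i\tr(w\mid\Gr_kH^i)\,q^{k/2},
\]
where $\Gr$ refers to the weight filtration.

\begin{lem}\label{lem:stratum}
For $A\in\mcB^w$, we have $e_w(\mH^*_c(Q_A))=c_{w,A}$.
\end{lem}
\begin{proof}
By the K\"unneth formula, an orbit $O$ of $w$ in $A$ contributes the factor $q^{m(O)}-1$ to the value of $e_w$ on the compactly supported cohomology of $\prod_{\chi\in A}(V_\chi\setminus\{0\})$.
This product is a principal bundle over $Q_A$, for a torus whose character space is $\langle A\rangle$.
On the compactly supported cohomology of that torus, $e_w$ takes the value $\det(q-w\mid\langle A\rangle)$.
The claim follows from the Leray spectral sequence, whose coefficient systems are constant.
\end{proof}

\begin{prop}\label{prop:stalk}
For $A\in\mcB^w$, we have $e_w(\mH^*(\mcI_{x_A}))=g_{w,A}$. Moreover,
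\begin{equation}\label{eq:total}
e_w(\IH^*_c(Q))=\sum_{A\in\mcB^w}c_{w,A}\,g_{w,A}.
\end{equation}
\end{prop}
\begin{proof}
Put $s_A=e_w(\mH^*(\mcI_{x_A}))$.
Then $s_\Xi=1$.
For $A\neq\Xi$, purity and the support condition give
\begin{equation}\label{eq:degree}
\deg s_A<(\delta(\Xi)-\delta(A))/2.
\end{equation}
The cohomology sheaves of $\mcI$ are constant on the connected variety $Q_A$, and the action of $w$ on them is determined at the fixed point $x_A$.
So Lemma \ref{lem:stratum} and Poincar\'e duality on $Q_A$ give
\begin{align}
e_w(\mH_c^*(Q_A,\mcI))&=c_{w,A}(q)\,s_A(q),\label{eq:Hc}\\
e_w(\mH^*(Q_A,\mcI))&=q^{\delta(A)}c_{w,A}(q^{-1})\,s_A(q).\label{eq:H}
\end{align}

Let $U_A\subset Q$ be the union of the strata $Q_{A'}$ with $A'\supset A$.
It is open, and it is the quotient of the set of vectors whose support contains $A$.
Scaling the components outside $A$ contracts $U_A$ onto $Q_A$.
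Hence $e_w(\IH^*(U_A))$ is given by \eqref{eq:H}.
On the other hand, $e_w(\IH^*_c(U_A))$ is the sum of the terms \eqref{eq:Hc} over the $w$-stable strata of $U_A$, as the remaining strata do not contribute to the trace.
Poincar\'e duality for $U_A$ therefore reads
\begin{equation}\label{eq:duality}
q^{\delta(\Xi)-\delta(A)}s_A(q^{-1})
=\sum_{A'\in\mcB^w,\ A'\supset A}\frac{c_{w,A'}(q)}{c_{w,A}(q)}\,s_{A'}(q).
\end{equation}
For $A\neq\Xi$, the left side has only terms of degree greater than $(\delta(\Xi)-\delta(A))/2$, by \eqref{eq:degree}.
Truncating, we see that the $s_A$ satisfy the recursion \eqref{eq:g}, so $s_A=g_{w,A}$.
Summing \eqref{eq:Hc} over $\mcB^w$ gives \eqref{eq:total}.
\end{proof}

\subsection{Intersection Betti numbers of $V\git_\theta G$}
\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Theorem \ref{thm:abel} and Poincar\'e duality on both quotients, we have
\[
\dim\IH^{2(\dim V-\dim G)-k}(V\git_\theta G)=\dim\IH_c^{k+2\nu}(Q)^{\sgn}.
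\]
The right side vanishes for odd $k$.
By purity, \eqref{eq:total} is the graded character of $\IH_c^*(Q)$, and \eqref{eq:formula} follows.
If $\theta=0$, then $Q$ is a cone with vertex $x_\emptyset$, so the graded character of $\IH^*(Q)$ is $g_{w,\emptyset}$.
This gives \eqref{eq:formula0}.
\end{proof}

\begin{cor}\label{cor:stable}
A representation $V$ has a $\theta$-stable point for $G$ if and only if $\Xi$ is balanced, $\Xi$ spans the character space of $T$, and the right side of \eqref{eq:formula} is non-zero.
\end{cor}
\begin{proof}
The first two conditions say that $V$ has a $T$-stable point.
The third then says that $\IH^*(Q)^{\sgn}\neq0$, and we apply Theorem \ref{thm:abel}.
\end{proof}

\section{Plane curves}\label{sec:plane}
In this section $G=\SL_3$ and $\theta=0$, and $V$ is a representation with a stable point.
Weights are counted with multiplicity, and $n$ is the number of non-zero weights.

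Let $\ell$ be a line through the origin in the plane of weights.
Let $a_\ell$ and $b_\ell$ be the numbers of weights on its two open rays, and let $h_\ell\leq k_\ell$ be the numbers of weights in the two open half-planes that it bounds.
Put
\[
R_\ell=(1-q^{a_\ell})(1-q^{b_\ell}),\qquad
S_\ell=\tfrac12(q^{h_\ell}+q^{k_\ell})(q^{a_\ell}+q^{b_\ell}-2q^{a_\ell+b_\ell}).
\]
Both vanish unless $\ell$ contains a non-zero weight.
Fix a reflection $\sigma\in W$.
The subscripts $+$ and $-$ will refer to its eigenlines $\ell_+$ and $\ell_-$, with eigenvalues $1$ and $-1$.

\begin{thm}\label{thm:SL3}
The polynomial $\sum_k\dim\IH^{2k}(V\git\SL_3)\,q^{k+3}$ is equal to
\[
\tau_{<n/2-1}\left(
\frac{q^3}{(1-q^2)(1-q^3)}
-\frac{\sum_\ell(S_\ell+q^{h_\ell}R_\ell)}{6(1-q)^2}
+\frac{q^{h_-}+(-q)^{h_+}R_+}{2(1-q^2)}\right).
\]
\end{thm}
\begin{proof}
The zero weight space splits off from $V\git T$ as an affine space.
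So we may discard it when computing $g_{w,\emptyset}$, applying Section \ref{sec:linear} to the remaining representation of $N$.
Then $\delta(\Xi)=n-2$.
Write $\tau=\tau_{<n/2-1}$.

We first find $g_{w,A}$ for $A\neq\emptyset$.
If $A$ spans the plane, then $x_A$ is a finite quotient singularity, so $g_{w,A}=1$.
Suppose that $A$ spans a line $\ell$, and let $\eta=\pm1$ be the eigenvalue of $w$ on the plane modulo $\ell$.
Dropping the subscript $\ell$, we claim that $g_{w,A}$ equals
\[
\gamma=\frac{1-(\eta q)^{h}}{1-\eta q}.
\]
Let $z$ be the number of weights on $\ell$ outside $A$.
The sum of $c_{w,A'}/c_{w,A}$ over the sets $A'\supset A$ in $\mcB^w$ that span $\ell$ is $q^z$.
The remaining sets $A'$ are those that meet both sides of $\ell$, and they contribute $q^zD$, where
\[
D=\frac{(q^h-1)(q^k-1)}{q-1}\quad(\eta=1),\qquad
D=\frac{q^{2h}-1}{q+1}\quad(\eta=-1).
\]
In the second case $h=k$.
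In both cases $q^{h+k-1}\gamma(q^{-1})=\gamma+D$.
So $\gamma$ satisfies \eqref{eq:degree} and \eqref{eq:duality}, and the claim follows by descending induction on $A$.

We now treat the three conjugacy classes of $W$.

(1) Let $w=1$.
The sets $A$ spanning a given line $\ell$ have $\sum c_{1,A}=R_\ell/(q-1)$.
Write $\Sigma/(q-1)^2$ for the corresponding sum over the balanced sets spanning the plane.
To compute $\Sigma$, consider the fan cut out by the weights in the plane of cocharacters.
For any $A\subset\Xi$, sum $(-1)^{\dim\kappa}$ over the cones $\kappa$ of this fan on which all elements of $A$ are non-negative.
The result is the compactly supported Euler characteristic of the dual cone of $A$.
It is $(-1)^{\dim\langle A\rangle}$ if $A$ is balanced, and $0$ otherwise.
Multiplying by $\prod_{\chi\in A}(q^{m_\chi}-1)$ and summing over $A$, we get
\[
\Sigma-\sum_\ell R_\ell+1=\sum_\kappa(-1)^{\dim\kappa}q^{n(\kappa)}=q^n+\sum_\ell S_\ell,
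\]
where $n(\kappa)$ counts the weights that are non-negative on $\kappa$.
For the last equality, divide the term of each two-dimensional cone equally between its two rays.
Now \eqref{eq:g} gives
\[
g_{1,\emptyset}=\tau\left(\frac{1-\sum_\ell(S_\ell+q^{h_\ell}R_\ell)}{(1-q)^2}\right).
\]

(2) Let $w=\sigma$, and put $z=a_-+b_-$.
A $\sigma$-stable set is balanced if and only if it lies in $\ell_-$ or meets both sides of $\ell_-$.
So the sums of $c_{\sigma,A}$ over the sets spanning $\ell_-$, $\ell_+$ and the plane are, respectively,
\[
\frac{q^z-1}{q+1},\qquad\frac{R_+}{q-1},\qquad
\frac{q^z(q^{h_-}-1)(q^{k_-}-1)-R_+}{q^2-1}.
\]
Substituting into \eqref{eq:g}, and using $z+k_-\geq n/2$, we get
\[
g_{\sigma,\emptyset}=\tau\left(\frac{1-q^{h_-}-(-q)^{h_+}R_+}{1-q^2}\right).
\]

(3) Let $w$ have order three.
Every non-empty $w$-stable set is balanced and spans the plane, and the sum of the $c_{w,A}$ over these sets is $(q^n-1)/(1+q+q^2)$.
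So $g_{w,\emptyset}=\tau(1/(1+q+q^2))$.

The theorem now follows from \eqref{eq:formula0} and the identity
\[
\frac16\left(\frac1{(1-q)^2}-\frac3{1-q^2}+\frac2{1+q+q^2}\right)=\frac{q^3}{(1-q^2)(1-q^3)}. \qedhere
\]
\end{proof}

\begin{ex}
Let $V=\Sym^d\bC^3$ with $d\geq3$, so that $M_d=\bP(V)\git\SL_3$ is the moduli space of plane curves of degree $d$.
The variety $V\git\SL_3$ is the cone over $M_d$, and its intersection cohomology is the primitive part of $\IH^*(M_d)$.
Hence
\[
\dim\IH^{2k}(M_d)=\sum_{i\leq k}\dim\IH^{2i}(V\git\SL_3)\qquad(2k\leq\dim M_d).
\]
The weights are the lattice points of a triangle, measured from its barycentre.
The next table lists the lines that contain non-zero weights, starting with the conjugates of $\ell_+$.
\begin{center}
\begin{tabular}{|c|l|c|}
\hline
$d$ & number of lines $\times\ (a_\ell,b_\ell;h_\ell,k_\ell)$ & $h_-$\\
\hline
$4$ & $3\times(2,1;6,6)$,\quad $6\times(1,0;6,8)$ & $6$\\
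$5$ & $3\times(2,1;9,9)$,\quad $12\times(1,0;9,11)$ & $10$\\
$6$ & $3\times(2,1;12,12)$,\quad $3\times(2,2;10,13)$,\quad $6\times(1,0;12,14)$ & $10$\\
$7$ & $3\times(3,1;16,16)$,\quad $18\times(1,0;16,19)$,\quad $6\times(1,0;15,20)$ & $15$\\
\hline
\end{tabular}
\end{center}
Theorem \ref{thm:SL3} gives the values below, and the others follow by Poincar\'e duality.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$d$ & $\dim M_d$ & $\dim\IH^{2k}(M_d)$ for $0\leq 2k\leq\dim M_d$\\
\hline
$4$ & $6$ & $1,1,2,3$\\
$5$ & $12$ & $1,1,2,3,4,5,5$\\
$6$ & $19$ & $1,1,2,3,4,5,7,8,9,10$\\
$7$ & $27$ & $1,1,2,3,4,5,7,8,10,12,14,16,19,19$\\
\hline
\end{tabular}
\end{center}
For calculations in low degree by partial desingularisation, see \cite{kir89, kl89}.
\end{ex}

\appendix
\section{Direct images and Kempf--Ness theory}\label{sec:KN}
We prove Lemma \ref{lem:orbit} using the gradient flow studied by Neeman \cite{nee85}.

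\begin{proof}[Proof of Lemma \ref{lem:orbit}]
The claim is local on $Y$, so we may assume that $X$ is affine.
After a closed equivariant embedding, we may assume that $X=V$ is a representation.
We also write $p$ for the map $V\to Y$.
Choose a maximal compact subgroup $K\subset H$ and a $K$-invariant Hermitian form on $V$, and let $\mu$ be the associated quadratic moment map.
Since $H/K$ is contractible, we can compute with $K$-equivariant cohomology.

By the Kempf--Ness theorem \cite{kn79}, the set $O=\mu^{-1}(0)\cap p^{-1}(y)$ is a $K$-orbit contained in the closed $H$-orbit over $y$.
The map $(\mu,p)$ is proper, because it is given by homogeneous functions of positive degree whose only common zero is the origin.
So the sets
\[
U=\{v\in p^{-1}(D):|\mu(v)|<c\},
\]
where $D$ is an open neighbourhood of $y$ and $c>0$, form a basis of neighbourhoods of $O$.
The colimit of the groups $\mH^*_K(U,M)$ is thus $\mH^*_K(O,M)=0$.
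It remains to show that each restriction map
\begin{equation}\label{eq:flow}
\mH^*_K(p^{-1}(D),M)\to\mH^*_K(U,M)
\end{equation}
is an isomorphism.

Let $\psi_t$ be the downward gradient flow of $|\mu|^2$.
The gradient at $v$ is a fixed multiple of $i\mu(v)\cdot v$.
Hence $\psi_t(v)=h(v,t)v$ for a continuous $H$-valued function $h$, with $h(kv,t)=kh(v,t)k^{-1}$ for $k\in K$.
By Euler's identity,
\[
\frac{d}{dt}|\psi_t(v)|^2=-8|\mu(\psi_t(v))|^2.
\]
So the flow exists for all $t\geq0$, and $|\mu(\psi_t(v))|$ decreases to $0$.

Let $\Omega\subset p^{-1}(D)\times\bR$ be the open set of pairs $(v,t)$ such that $\psi_t(v)$ is defined and lies in $U$.
The $K$-equivariant maps
\[
s\colon\Omega\to p^{-1}(D),\quad (v,t)\mapsto v,\qquad\qquad
e\colon\Omega\to U,\quad(v,t)\mapsto\psi_t(v),
\]
are submersions whose fibres are non-empty intervals.
So pullback along either of them preserves cohomology \cite[Section 3.3]{ks90}.
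The function $h$ gives a $K$-equivariant isomorphism $s^*M\cong e^*M$.
Since $v\mapsto(v,0)$ is a section of $e$, restriction along it is an isomorphism $\mH^*_K(\Omega,s^*M)\cong\mH^*_K(U,M)$.
Its composition with $s^*$ is the map \eqref{eq:flow}.
\end{proof}

\end{document}
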